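\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[Multiple valleys with optimal overlaps]{Multiple valleys with optimal overlaps in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the near-ground states of the Sherrington-Kirkpatrick model can be chosen essentially as orthogonal as the geometry of the hypercube allows. If $a+b<1$, there are $\exp(N^a)$ states whose energies are optimal up to a relative error $N^{-c}$ and whose squared overlaps are all at most $N^{-b}$. If $a+b>1$, there are not. More precisely, the number of states with relative error $\delta$ and squared overlaps at most $\epsilon$ is at least $c\exp(cN\epsilon\delta^{4/5})$, for $\delta\ge N^{-c}$ and $\epsilon\le\delta^C$. We give an upper bound of the same form, with the exponent $4/9$ in place of $4/5$ and a logarithmic loss. It comes from the fact that every near-ground state has a large component at the edge of the spectrum of the coupling matrix. Finally, we show that there are $N^{1/2-o(1)}$ near-ground states that are exactly orthogonal when $N$ is divisible by~$4$.
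\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
The Sherrington-Kirkpatrick (S-K) model \cite{sk} is the basic mean-field model of a spin glass. Physicists have long pictured its energy landscape as having many valleys of almost the same depth, lying in unrelated directions. The first theorem of this kind was proved by Chatterjee \cite{ch09} in 2009.

Much more is now known about the model. The ground state energy is given by a Parisi formula \cite{ac}, and full replica symmetry breaking has recently been proved at positive temperature \cite{lopatto} and at zero temperature \cite{hbchen,openai}. In this article we use the zero temperature result to find out how close to orthogonal the valleys can be. Related work is discussed along with the statements and the sketches of the proofs.

\subsection{Multiple valleys with small overlaps}
Let $(g_{ij})_{1\le i,j\le N}$ be independent standard Gaussian variables. For $\sigma,\sigma'\in\{-1,1\}^N$, put
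\[
H_N(\sigma):=\frac1{\sqrt{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j,\qquad
R_{\sigma,\sigma'}:=\frac1N\sum_i\sigma_i\sigma_i',
\]
and let $M_N:=\max_\sigma H_N(\sigma)$. The energy of $\sigma$ is $-H_N(\sigma)$, so the valleys of the energy are the peaks of $H_N$. Define $K_N(\delta,\epsilon)$ to be the largest size of a set $A\subseteq\{-1,1\}^N$ such that
\begin{enumerate}
\item[(i)] $H_N(\sigma)\ge(1-\delta)M_N$ for all $\sigma\in A$, and
\item[(ii)] $R_{\sigma,\sigma'}^2\le\epsilon$ for all distinct $\sigma,\sigma'\in A$.
\end{enumerate}
Theorem 1.1 of \cite{ch09} says that, with probability tending to one,
\begin{equation}\label{old}
K_N(\delta,\epsilon)\ge(\log N)^{1/8}\quad\text{for }\ \delta=(\log N)^{-1/8},\ \ \epsilon=e^{-(\log N)^{1/8}}.
\end{equation}
Ding, Eldan and Zhai \cite{dez} raised the number of valleys to a power of $N$. Chen, Handschy and Lerman \cite{chl} showed that $K_N(\delta,\epsilon)$ is exponentially large for fixed $\delta$ and $\epsilon$, and asked for a version in which the errors depend on $N$.

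The quantitative results come from superconcentration and chaos, and they improve when the recent bound $\operatorname{Var}M_N=O(N^{7/15})$ of Aronow and Lopatto \cite{al} is inserted. In particular, $\epsilon$ can then be a negative power of $N$. But this route controls the mean squared overlap by $\operatorname{Var}(M_N)/(N\delta)$, and the variance is at least of order $N^{4/15}$ \cite{al}. So it stays far from $\epsilon=1/N$, the squared overlap of two random configurations.

To see what one may hope for, drop condition (i). A random choice gives a set satisfying (ii) with $\log|A|\ge cN\epsilon-C$. Conversely, every such set has $\log|A|\le CN\epsilon\log(1/\epsilon)$ when $1/N\le\epsilon\le1/4$ (see \cite{alon}). Our main result is that imposing (i) changes these bounds only by a power of $\delta$.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds for $N^{-c}\le\delta\le c$. With probability at least $1-e^{-N^c}$, for all $0<\epsilon\le\delta^C$,
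\[
cN\epsilon\,\delta^{4/5}-C\ \le\ \log K_N(\delta,\epsilon)\ \le\ \bigl(1+CN\epsilon\,\delta^{4/9}\bigr)\log(1/\epsilon).
\]
\end{thm}

For the parameters in \eqref{old}, this gives $\exp(N^{1-o(1)})$ valleys. More to the point, it settles the trade-off between the number of valleys and their overlaps.

\begin{cor}\label{tradeoff}
\textup{(a)} Suppose $r_N\ge2$, $0<\epsilon_N\le1$ and $\log r_N=o(N\epsilon_N)$. Then there are $\delta_N\to0$ such that $\pp(K_N(\delta_N,\epsilon_N)\ge r_N)\to1$.

\textup{(b)} Let $a,b>0$. If $a+b<1$, there is $\kappa>0$ such that
\[
\pp\bigl(K_N(N^{-\kappa},N^{-b})\ge\exp(N^a)\bigr)\to1.
\]
If $a+b>1$, then $\pp(K_N(\delta_N,N^{-b})\ge\exp(N^a))\to0$ whenever $\delta_N\to0$.
\end{cor}

Theorem \ref{main} does not determine the power of $\delta$. We expect $4/5$ to be correct, but we have not been able to prove this.

\subsection{Exactly orthogonal valleys}
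If we ask for fewer valleys, we can take $\epsilon=0$. Three vectors in $\{-1,1\}^N$ can be mutually orthogonal only if $N$ is a multiple of $4$, so this assumption is needed below.

\begin{thm}\label{exact}
There is an absolute constant $c>0$ such that for each $\kappa\in(0,1/2)$,
\[
\pp\bigl(K_N(N^{-c\kappa},0)\ge N^{1/2-\kappa}\bigr)\to1
\]
as $N\to\infty$ through multiples of $4$.
\end{thm}

\subsection{Valleys and the spectral edge}
Write $H_N(\sigma)=\frac12\sigma^TG\sigma$, where $G_{ij}:=(g_{ij}+g_{ji})/\sqrt{2N}$. Then $G$ is a GOE matrix, and its largest eigenvalue is close to $2$. For $\nu>0$, let
\[
\Theta_\nu:=(2+\nu-G)^{-1}.
\]
For a fixed configuration, the large $N$ limit of $N^{-1}\sigma^T\Theta_\nu\sigma$ stays bounded as $\nu\to0$. All near-ground states behave differently, and this is the source of the upper bound in Theorem \ref{main}.

\begin{thm}\label{edge}
There are absolute constants $c,C,C_1>0$ such that the following holds for $N^{-c}\le\delta\le c$ and $\nu=C_1\delta^{4/9}$. With probability at least $1-e^{-N^c}$, every $\sigma$ with $H_N(\sigma)\ge(1-\delta)M_N$ satisfies
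\begin{equation}\label{edgebd}
N^{-1}\sigma^T\Theta_\nu\sigma\ge c\nu^{-3/4},
\end{equation}
and $K_N(\delta,\epsilon)\le CN\delta^{4/9}$ for $0\le\epsilon\le c/(N\delta^{4/9})$.
\end{thm}

Thus, when $\delta_N\to0$, a family of near-ground states with overlaps $O(N^{-1/2})$ has only $o(N)$ members.

\subsection{Unsolved questions}
The following problems are left open.
\begin{enumerate}
\item Replace $4/9$ by $4/5$ in Theorem \ref{main}. It would suffice to prove \eqref{edgebd} for $\nu$ of order $\delta^{4/5}$.
\item Extend the lower bound to $\epsilon\le\delta^{2/5}$. At that endpoint it would read $cN\delta^{6/5}$, which has the same exponent as the upper tail of $M_N$ \cite{al}.
\item Our proofs allow $\delta$ to be only a small negative power of $N$. Are there exactly orthogonal valleys with $\delta_N=o(N^{-1/2})$? These would be strong multiple valleys in the sense of \cite{ch08,ch09}.
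\item Close the gap between $N^{1/2-o(1)}$ and $o(N)$ for the number of exactly orthogonal valleys.
\end{enumerate}
Section \ref{sketches} explains the ideas and their origins. Complete proofs are in Section~\ref{proofs}.

\section{Proof sketches}\label{sketches}

\subsection{Near-ground states from correlated diffusions}
Full replica symmetry breaking provides a scalar martingale $dm_t=a_t\,dB_t$ in $[-1,1]$ with $\ee a_t^2=1$, such that $\int_0^1\ee a_t\,dt$ is the limit of $M_N/N$. We run one copy at each site, and let the driving Brownian motions have a correlation matrix that depends on $G$ and on the current state. The law of each coordinate is unaffected by this choice. We choose the correlations so that the increments of the vector $m$ lie near the top of the spectrum of $G-\operatorname{diag}(1/a_i)$. Then $H_N/N$ grows at the rate $\ee a_t$, and the process ends at a near-ground state.

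Following the top eigenspace of a Hessian is the idea of Subag \cite{subag}. The scalar martingale was used for optimization by Montanari \cite{montanari} and by El Alaoui, Montanari and Sellke \cite{ems}. The construction closest to ours is the potential Hessian ascent of Jekel, Sandhu and Shi \cite{jss}, whose steps also have a covariance built from a resolvent of $G$ minus a diagonal matrix. Obtaining subgaussian vertices of the cube from a walk with spectrally bounded covariance is a method of discrepancy theory \cite{bdg}.

\subsection{The overlap of two runs}
Run the process twice with the same $G$. Let $Q_t$ and $Q_s'$ be the covariances of the increments. The overlap of the endpoints has Gaussian tails, with variance about $N^{-2}\iint\operatorname{Tr}(Q_tQ_s')\,dt\,ds$.

The two runs use different diagonal matrices, so their top eigenspaces drift apart. A formula for products of two resolvents gives
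\[
N^{-1}\operatorname{Tr}(Q_tQ'_s)\le C(t^2+s^2+\sqrt\mu)^{-3},
\]
where $\mu$ is the width of the spectral window in use. A window of width $\mu$ loses energy at rate $\mu$. We take $\mu=\delta^{4/5}$ until time $\delta^{1/5}$ and a much narrower window afterwards. The loss is then of order $\delta$, and the variance of the overlap is of order $N^{-1}\delta^{-4/5}$.

\subsection{From one near-ground state to all of them}
The states that we construct satisfy \eqref{edgebd}. The event that a given $\sigma$ is nearly optimal is a convex set of matrices $G$, and by symmetry all $\sigma$ are alike. Concentration of the Gaussian measure on this convex set transfers \eqref{edgebd} from one near-ground state to all of them. Log-concavity has been combined with the symmetries of the cube in recent work on the free energy \cite{bm,chi}. Given \eqref{edgebd}, the upper bound on $K_N$ follows from a weighted form of Welch's inequality \cite{welch}.

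\section{General results and proofs}\label{proofs}

\subsection{Conventions}
The letters $c,C$ denote positive absolute constants that may change from line to line. We assume throughout that $N^{-c_0}\le\delta\le\delta_0$, where $c_0$ and $\delta_0$ are small absolute constants, chosen last. In particular $N$ is large. `With high probability' means with probability at least $1-e^{-N^c}$. We write
\[
x\approx y\quad\text{if}\quad|x-y|\le\delta^{-C}N^{-1/3}.
\]
By the choice of $c_0$, such an error is smaller than all the powers of $\delta$ that occur below.

For $x,y\in\rr^N$, let $\av(x):=N^{-1}\sum x_i$, $\ip xy:=\av(xy)$ and $\|x\|^2:=\ip xx$. Products and functions of vectors are taken coordinatewise, and $[x]$ is the diagonal matrix with diagonal $x$. For matrices, $\tr:=N^{-1}\operatorname{Tr}$ is the normalized trace, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_2:=N^{-1/2}\|\cdot\|_F$. A correlation matrix is a positive semidefinite matrix with unit diagonal.

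The density of $G$ is proportional to $\exp(-N\|G\|_F^2/4)$. Hence a function $\phi$ of $G$ that is $\ell$-Lipschitz for $\|\cdot\|_F$ satisfies
\begin{equation}\label{conc}
\pp(|\phi-\ee\phi|>u)\le2e^{-Nu^2/4\ell^2},
\end{equation}
and the same holds with the median in place of the mean. Also, $\|G\|_\op\le3$ with high probability.

\subsection{The Parisi martingale}
We first state the results that we take from the literature. Given a nonnegative, nondecreasing, integrable function $\gamma$ on $[0,1)$, let $\Phi$ solve
\[
\Phi_t+\tfrac12\bigl(\Phi_{xx}+\gamma(t)\Phi_x^2\bigr)=0,\qquad\Phi(1,x)=|x|.
\]
By \cite[Theorem 1]{ac}, $M_N/N$ converges to
\[
e_*:=\min_\gamma\Bigl(\Phi(0,0)-\frac12\int_0^1t\gamma(t)\,dt\Bigr),
\]
and $0<e_*<1$. By Guerra's bound \cite{guerra}, $\ee M_N\le Ne_*$ for all $N$. So \eqref{conc} shows that with high probability
\begin{equation}\label{mbd}
M_N\le N(e_*+\delta).
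\end{equation}
From now on $\gamma$ is the minimizer, which is unique \cite[Theorem 4]{chl}. For a standard Brownian motion $B$, let $X_0=0$ and
\begin{equation}\label{sde}
dX_t=\gamma(t)m_t\,dt+dB_t,\qquad m_t:=\Phi_x(t,X_t),\qquad a_t:=\Phi_{xx}(t,X_t).
\end{equation}
We use the following facts.
\begin{itemize}
\item The function $\Phi$ is continuous, and it is even, convex and $1$-Lipschitz in $x$. For $T<1$, its $x$-derivatives of every positive order are bounded and continuous on $[0,T]\times\rr$. For $t<1$, $\Phi_{xx}>0$, and $\Phi_{xxx}\le0$ when $x>0$. Moreover,
\begin{equation}\label{ito}
dm_t=a_t\,dB_t,\qquad da_t=-\gamma(t)a_t^2\,dt+\Phi_{xxx}(t,X_t)\,dB_t.
\end{equation}
See \cite[Section 2.1]{chl} and \cite[Section 3.1]{hbchen}.
\item The function $\gamma$ is smooth and strictly increasing on $[0,1)$, with $\gamma(0)=0$ \cite[Theorem 1.3]{hbchen}.
\item We have $\ee m_t^2=t$ on the support of $d\gamma$ \cite[Proposition 3]{chl}, and therefore for all $t\in[0,1)$.
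\end{itemize}

\begin{lmm}\label{scalar}
Let $\chi(t):=\ee a_t$. Then $\chi$ is decreasing, $\int_0^1\chi(t)\,dt=e_*$, and for $0\le t<1$,
\[
\ee a_t^2=1,\qquad ct^2\le1-\chi(t)\le Ct^2,\qquad\gamma(t)\le\frac1{1-t},\qquad a_t\le\frac C{1-t}.
\]
\end{lmm}

\begin{proof}
Differentiating $\ee m_t^2=t$ gives $\ee a_t^2=1$. In particular $a_0=1$, and \eqref{ito} gives $\chi(t)=1-\int_0^t\gamma$. Since $\chi\ge0$ and $\gamma$ is increasing, $\gamma(t)\le1/(1-t)$. Since $\gamma$ is smooth and $\gamma(0)=0$, we also get $1-\chi(t)\le Ct^2$.

Let $m_1:=\lim_{t\to1}m_t$. By convexity, $\Phi(t,X_t)-\Phi(t,0)\le m_tX_t\le|X_t|$, so $m_1X_1=|X_1|$. As $m$ is a martingale,
\[
\ee|X_1|=\ee(m_1B_1)+\int_0^1\gamma(t)\,\ee m_t^2\,dt=\int_0^1\chi(t)\,dt+\int_0^1t\gamma(t)\,dt.
\]
It\^o's formula gives $\ee|X_1|=\Phi(0,0)+\frac12\int_0^1t\gamma(t)\,dt$. Comparing, we get $\int_0^1\chi=e_*$.

Next, $v:=-\Phi_{xxx}$ solves
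\[
v_t+\tfrac12v_{xx}+\gamma\Phi_xv_x+3\gamma\Phi_{xx}v=0.
\]
It is nonnegative for $x>0$ and vanishes at $x=0$. It does not vanish identically at any time, since $\Phi_{xx}$ is positive and integrable in $x$. The strong maximum principle and Hopf's boundary lemma, applied in reversed time, give $v_x(0,0)>0$. Differentiating $\ee a_t^2=1$ with the help of \eqref{ito}, we get $2\gamma(t)\ee a_t^3=\ee v(t,X_t)^2$. Hence $\gamma(t)/t\to v_x(0,0)^2/2>0$ as $t\to0$, and $1-\chi(t)\ge ct^2$.

Finally, $u:=\Phi_x$ satisfies $u_t+\frac12u_{xx}+\gamma uu_x=0$ and $|u|\le1$. Fix $t$ and let $t':=t+((1-t)/4\pi)^2$. By Duhamel's formula, for $t\le s<t'$,
\[
\|u_x(s,\cdot)\|_\infty\le(t'-s)^{-1/2}+\gamma(t')\int_s^{t'}(r-s)^{-1/2}\|u_x(r,\cdot)\|_\infty\,dr.
\]
So the finite number $U:=\sup_s(t'-s)^{1/2}\|u_x(s,\cdot)\|_\infty$ satisfies
\[
U\le1+\pi\gamma(t')(t'-t)^{1/2}U\le1+U/2.
\]
Taking $s=t$ gives $\Phi_{xx}(t,x)\le8\pi/(1-t)$.
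\end{proof}

\subsection{Resolvents for fixed weights}
For $w\in(0,\infty)^N$, write $\alpha=\alpha(w):=\max_iw_i$. Call a pair $(w,\mu)$ \emph{admissible} if
\[
\|w\|=1,\qquad\min_iw_i\ge\delta^{26},\qquad\mu\ge\delta^4,\qquad\alpha^2\mu\le\delta^{1/4}.
\]
For such a pair, let
\[
A_w:=[1/w]+\av(w)-G.
\]
For $\omega\ge0$ define the vector $b:=w/(1+\omega w)$ and the number
\begin{equation}\label{zdef}
Z(\omega):=\omega+\av(b)-\av(w)=\omega^2\av\Bigl(\frac{w^3}{1+\omega w}\Bigr).
\end{equation}
The function $Z$ is convex and increasing. To each $z\in[\mu,3\mu]$ we associate the solution $\omega$ of $Z(\omega)=z$, the corresponding vector $b$, and the resolvent $\Gamma:=(A_w+z)^{-1}$. Since $1\le\av(w^3)\le\alpha$, it follows from \eqref{zdef} that
\begin{equation}\label{omega}
\omega=\sqrt{z/\av(w^3)}\,\bigl(1+O(\alpha\sqrt\mu)\bigr),\qquad1-\|b\|^2\ge\omega\av(w^3)\ge c\sqrt\mu.
\end{equation}
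The next lemma is a quantitative form of Pastur's equation \cite{pastur} outside the spectrum.

\begin{lmm}\label{resolvent}
Fix admissible pairs $(w,\mu)$ and $(w',\mu')$, numbers $z\in[\mu,3\mu]$ and $z'\in[\mu',3\mu']$, and $y\in\rr^N$ with $\max|y_i|\le\delta^{-4}$. With high probability, $A_w\succeq-\mu/2$, $\Gamma_{ii}\approx b_i$ for all $i$, and
\begin{equation}\label{two}
\tr(\Gamma[y]\Gamma'[y])\approx\av(y^2bb')+\frac{\av(ybb')^2}{1-\ip b{b'}}.
\end{equation}
\end{lmm}

\begin{proof}
Let $\zeta$ be a standard Gaussian vector. On the Euclidean unit sphere, the increments of $x^TGx$ have variances no larger than those of $2N^{-1/2}\zeta^Tx$. By the Sudakov-Fernique inequality for processes with equal means \cite{vitale},
\[
\ee\lambda_{\max}(G-[1/w])\le\ee\sup_{x\in\rr^N}\bigl(2N^{-1/2}\zeta^Tx-x^T[1/w]x\bigr)=\av(w).
\]
By \eqref{conc}, with high probability $A_w\succeq-\mu/2$ and $A_{w'}\succeq-\mu'/2$.

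Let $\Gamma^{(i)}$ be the inverse of $A_w+z$ with row and column $i$ removed, padded with zeros. On the above event, $\Gamma$ and $\Gamma^{(i)}$ have norm at most $2/\mu$ and differ by a matrix of rank one. Let $g$ be column $i$ of $G$, with entry $i$ set to zero. Schur's formulas give
\[
\frac1{\Gamma_{ii}}=\frac1{w_i}+\av(w)+z-G_{ii}-g^T\Gamma^{(i)}g,\qquad\Gamma e_i=\Gamma_{ii}(e_i+\Gamma^{(i)}g).
\]
The vector $g$ is independent of $\Gamma^{(i)}$ and $\Gamma'^{(i)}$. Put $\tilde\omega:=\av(w)+z-\tr\Gamma$. By concentration of Gaussian quadratic forms, with high probability, for all $i$,
\begin{equation}\label{schur}
\frac1{\Gamma_{ii}}\approx\frac1{w_i}+\tilde\omega,\qquad
(\Gamma[y]\Gamma')_{ii}\approx\Gamma_{ii}\Gamma'_{ii}\bigl(y_i+\tr(\Gamma[y]\Gamma')\bigr).
\end{equation}
Since $0<\Gamma_{ii}\le2/\mu$, the vector $\tilde b:=w/(1+\tilde\omega w)$ is positive and $\Gamma_{ii}\approx\tilde b_i$.

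The second relation also holds with $\Gamma'=\Gamma$ and $y\equiv1$, and then it gives $\tr\Gamma^2\approx\|\tilde b\|^2(1+\tr\Gamma^2)$. As $\tr\Gamma^2\le4/\mu^2$, this forces $\|\tilde b\|<1$, and hence $\tilde\omega>0$. Now $\tr\Gamma\approx\av(\tilde b)$ says that $Z(\tilde\omega)\approx Z(\omega)$. By convexity, $|Z(\tilde\omega)-Z(\omega)|\ge(z/\omega)|\tilde\omega-\omega|$. So $\tilde\omega\approx\omega$ and $\Gamma_{ii}\approx b_i$. Likewise $\Gamma'_{ii}\approx b_i'$.

Averaging the second relation in \eqref{schur} over $i$, and using $1-\ip b{b'}\ge c\sqrt\mu$, we get $\tr(\Gamma[y]\Gamma')\approx\av(ybb')/(1-\ip b{b'})$. Averaging the same relation against $y_i$ now gives \eqref{two}.
\end{proof}

\subsection{Correlation matrices adapted to weights}
The weights in our process will depend on $G$. So we need estimates that hold for a very large family of weights at once.

\begin{prop}\label{corr}
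Let $\mathcal W$ be a deterministic set of at most $N^N$ admissible pairs, and let $\delta^{1/2}\le\nu\le\delta^{1/3}$. With high probability, $-3\preceq G\preceq2+\nu/2$, and there are correlation matrices $P=P(w,\mu)$, $(w,\mu)\in\mathcal W$, such that the matrices $P$ and $Q=Q(w,\mu):=[w]P[w]$ have the following properties.
\begin{enumerate}
\item[(a)] $\|P\|_\op\le\delta^{-8}$.
\item[(b)] $\tr(GQ)\ge2\av(w)-C\alpha^2\mu$.
\item[(c)] For any second pair $(w',\mu')\in\mathcal W$,
\[
\tr(QQ')\le\frac{C(1+\ip{w^2}{w'^2})}{(1-\ip w{w'}+\sqrt\mu+\sqrt{\mu'})^3}.
\]
\item[(d)] If $\alpha^2\mu\le\delta^{2/3}$ and $1-\av(w)\le\sqrt\nu$, then $\tr(\Theta_\nu Q)\ge c/\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(\mathbf 1,\nu)$ is admissible and $A_{\mathbf1}=2-G$. So the upper bound on $G$ follows from Lemma \ref{resolvent}.

\emph{Step 1: An approximate correlation matrix.} Let $\omega_k,b_k,\Gamma_k$ be associated with $z=k\mu$ for $k=1,2,3$. For $x\ge-\mu/2$, let
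\[
f(x):=\frac1{x+\mu}-\frac2{x+2\mu}+\frac1{x+3\mu}=\frac{2\mu^2}{(x+\mu)(x+2\mu)(x+3\mu)},
\]
and put $f(x):=f(-\mu/2)$ for smaller $x$. Let $F:=f(A_w)$ and $d:=b_1-2b_2+b_3$. Then $F\succeq0$ always, and $F=\Gamma_1-2\Gamma_2+\Gamma_3$ when $A_w\succeq-\mu/2$.

Define $\tau>0$ by $\tau^{-2}:=(2\sqrt2-1-\sqrt3)\sqrt{\mu/\av(w^3)}$. Since $b_k=w-\omega_kw^2/(1+\omega_kw)$, \eqref{omega} shows that $\omega_k\le C\tau^{-2}$ and $d=\tau^{-2}w^2(1+O(\alpha\sqrt\mu))$. Thus
\[
w/\sqrt d=\tau(1+\xi),\qquad\max_i|\xi_i|\le C\alpha\sqrt\mu.
\]
Let
\[
P_\circ:=[d^{-1/2}]F[d^{-1/2}],\qquad Q_\circ:=[w]P_\circ[w]=\tau^2[1+\xi]F[1+\xi].
\]
Suppose $\|G\|_\op\le3$. Since $[1/w]=A_w+G-\av(w)$ and $A_w\succeq-3$,
\begin{equation}\label{opbd}
\|P_\circ\|_\op\le C\tau^2\|[1/w]F^{1/2}\|_\op^2\le C\tau^2\sup_{x\ge-3}(1+x^2)f(x)\le\frac{C\tau^2}\mu\le C\delta^{-7}.
\end{equation}

\emph{Step 2: Fixed pairs.} We claim that for fixed admissible pairs, with high probability $(P_\circ)_{ii}\approx1$ for all $i$, and (b), (c), (d) hold for $Q_\circ$. The first assertion is immediate from Lemma \ref{resolvent}.

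For (b), note that $\tr(GQ_\circ)+\tr(A_wQ_\circ)\approx2\av(w)$, because the diagonal of $Q_\circ$ is $\approx w^2$. Since $A_w+\mu\succeq0$,
\[
\tr(A_wQ_\circ)\le2\tau^2\tr\bigl((A_w+\mu)F\bigr)+2\tau^2\tr\bigl((A_w+\mu)[\xi]F[\xi]\bigr).
\]
We have $(A_w+\mu)F=2\mu(\Gamma_2-\Gamma_3)$ and $\av(b_2-b_3)\le\omega_3$, so the first term is at most $C\mu$. We have $A_w+\mu\preceq[1/w]+5$ and $\tau^2F_{ii}\le2w_i^2$, so the second term is at most $C\alpha^2\mu$.

For (c), we have $\tr(Q_\circ Q'_\circ)=\tr(F[y]F'[y])$ with $y:=\tau\tau'(1+\xi)(1+\xi')$. Keep $y$ fixed, and regard the right side of \eqref{two} as a function $\Psi(\omega,\omega')$. By Lemma~\ref{resolvent}, $\tr(Q_\circ Q_\circ')$ is $\approx$ a signed sum of the increments of $\Psi$ over the four rectangles $[\omega_k,\omega_{k+1}]\times[\omega'_l,\omega'_{l+1}]$. Their total area is at most $C(\tau\tau')^{-2}$.

Let $\rho:=\ip{w^2}{w'^2}$. We have $\partial_\omega b=-b^2$ and $0<b\le w$. By the Cauchy-Schwarz inequality, $\av(b^2b')$ and $\av(bb'^2)$ are at most $\sqrt\rho$, while $\av(bb')\le1$ and $\av(b^2b'^2)\le\rho$. Therefore
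\[
|\partial_\omega\partial_{\omega'}\Psi|\le C(\tau\tau')^2\rho\,(1-\ip b{b'})^{-3}.
\]
Since $\ip b{b'}\le\min\{\ip w{w'},\|b\|,\|b'\|\}$, part (c) follows from \eqref{omega}.

For (d), apply \eqref{two} with $y\equiv1$, $(w',\mu')=(\mathbf1,\nu)$ and $z'=\nu$. Then $\Gamma'=\Theta_\nu$, and $b'$ is a constant $\beta$ with $1-\beta$ of order $\sqrt\nu$. Put $x:=1-\beta\av(w)$, which is also of order $\sqrt\nu$. By \eqref{zdef},
\[
1+\tr(\Gamma_k\Theta_\nu)\approx\frac1{x+\beta(\omega_k-k\mu)}=\frac1x-\frac{\beta(\omega_k-k\mu)}{x^2}+O\Bigl(\frac{\omega_k^2}{x^3}\Bigr).
\]
Taking the second difference in $k$, we get
\[
\tau^2\tr(F\Theta_\nu)\approx\beta x^{-2}\bigl(1+O(\alpha\sqrt\mu)+O(\sqrt\mu/x)\bigr)\ge c/\nu.
\]
Now (d) follows, because $Q_\circ\succeq\tau^2(\frac12F-[\xi]F[\xi])$ and $\tau^2\tr(\Theta_\nu[\xi]F[\xi])\le C\alpha^2\mu/\nu$.

\emph{Step 3: All pairs at once.} A Lipschitz function on $\rr$ acts on symmetric matrices with the same Lipschitz constant for $\|\cdot\|_F$. Let $\hat G$ be obtained from $G$ by clipping its eigenvalues to $[-3,2+\nu/2]$. The quantities
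\[
\|\operatorname{diag}P_\circ-\mathbf1\|,\quad\tr(\hat GQ_\circ),\quad\tr(Q_\circ Q'_\circ),\quad\tr\bigl((2+\nu-\hat G)^{-1}Q_\circ\bigr)
\]
are then $\delta^{-C}N^{-1/2}$-Lipschitz functions of $G$. By \eqref{conc}, each is $\approx$ its median except with probability $2e^{-N^{4/3}}$. Step 2 bounds the medians. By a union bound over at most $N^{2N}$ choices, with high probability $\|\operatorname{diag}P_\circ-\mathbf1\|\approx0$ and (b), (c), (d) hold for $Q_\circ$, for all pairs in $\mathcal W$ and with adjusted constants.

Finally, let $u_i:=\min\{1,(P_\circ)_{ii}^{-1/2}\}$. Let $P$ be $[u]P_\circ[u]$ with its diagonal entries raised to $1$. This is a correlation matrix, and $\|P\|_\op\le\|P_\circ\|_\op+1$, so (a) follows from \eqref{opbd}. Also $\|P-P_\circ\|_2\approx0$, so (b), (c) and (d) persist.
\end{proof}

\subsection{A random near-ground state}
The following theorem contains all of our constructions.

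\begin{thm}\label{measure}
Let $\delta^{1/2}\le\nu\le\delta^{1/3}$. With high probability there is a probability measure $\pi$ on $\{-1,1\}^N$, depending on $G$, with the following properties.
\begin{enumerate}
\item[(a)] Every $\sigma$ in the support of $\pi$ satisfies
\[
H_N(\sigma)\ge N(e_*-C\delta)\quad\text{and}\quad\ip\sigma{\Theta_\nu\sigma}\ge c\nu^{-3/4}.
\]
\item[(b)] For $\|x\|\le1$ and $u>0$, $\ \pi(|\ip x\sigma|>u)\le4e^{-cN\delta^{11}u^2}$.
\item[(c)] For $u>0$, $\ (\pi\otimes\pi)(|R_{\sigma,\sigma'}|>u)\le Ce^{-cN\delta^{4/5}u^2}+e^{-N\delta^C}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta:=\delta^{25}$. Let $\mathcal W$ consist of the admissible pairs $(x/\|x\|,\mu)$ in which $\mu\in\{\delta^{4/5},\delta^4\}$ and all $x_i$ are multiples of $\eta$ in $(0,\delta^{-2}]$. Then $|\mathcal W|\le N^N$. Fix $G$ for which the conclusion of Proposition \ref{corr} holds. All probabilities in this proof are conditional on $G$. We will often use the fact that a continuous martingale $Y$ with $Y_0=0$ satisfies
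\begin{equation}\label{mart}
\pp(|Y_T|>u,\ \text{quadratic variation up to $T$}\le v)\le2e^{-u^2/2v}.
\end{equation}

\emph{Step 1: The process.} Let $T:=1-\delta$, $n:=\lceil\delta^{-60}\rceil$, $h:=T/n$ and $t_j:=jh$. Put $\mu_j:=\delta^{4/5}$ if $t_j<\delta^{1/5}$, and $\mu_j:=\delta^4$ otherwise. We construct a continuous martingale $(B_1,\ldots,B_N)$. For each $i$, let $X_i(t)$, $m_i(t)$ and $a_i(t)$ be given by \eqref{sde} with driving process $B_i$.

Suppose the process has been defined up to time $t_j$. Round the coordinates of $a(t_j)$ up to multiples of $\eta$, and normalize to get a vector $w^j$ with $\|w^j\|=1$. Let $P^j:=P(w^j,\mu_j)$ if this pair is admissible, and $P^j:=I$ otherwise. On $[t_j,t_{j+1}]$, continue $B$ as a Brownian motion with covariance matrix $P^j$. At time $T$, choose $\sigma_i\in\{-1,1\}$ conditionally independently with means $m_i(T)$. We call all this a \emph{run}.

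Each $P^j$ has unit diagonal, so each $B_i$ is a standard Brownian motion. Thus Lemma \ref{scalar} applies to every coordinate, and $a_i(t)\le C/\delta$ for $t\le T$. The martingale $m(t)$ starts at $0$, stays in $[-1,1]^N$, and has covariance rate
\[
Q_t:=[a(t)]P^j[a(t)],\qquad t_j\le t<t_{j+1}.
\]
Let $\cq:=\int_0^TQ_t\,dt$. Both $Q_t$ and $\cq$ have operator norm at most $\delta^{-11}$. By It\^o's formula and \eqref{mart}, for any fixed symmetric matrix $S$,
\begin{equation}\label{quad}
\pp\bigl(|\ip{m(T)}{Sm(T)}-\tr(S\cq)|>u\bigr)\le2\exp\bigl(-N\delta^{11}u^2/8\|S\|_\op^2\bigr).
\end{equation}

\emph{Step 2: Good runs.} For $j<n$ and $p\in\{1,2\}$, the martingale representation theorem for $B_i$ gives $a_i(t_j)^p=\ee a_{t_j}^p+\int\psi_i\,dB_i$. The variable $V_{j,p}:=\int\|\psi\|^2dt$ has mean at most $C\delta^{-4}$. For any fixed $y$ with $\max|y_i|\le\delta^{-3}$, \eqref{mart} and Proposition \ref{corr}(a) give
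\begin{equation}\label{emp}
\pp\bigl(|\ip y{a(t_j)^p}-\av(y)\,\ee a_{t_j}^p|>\eta,\ V_{j,p}\le\delta^{-65}\bigr)\le2e^{-N\delta^{130}}.
\end{equation}
Call the run \emph{good} if
\begin{enumerate}
\item[(G1)] $V_{j,p}\le\delta^{-65}$ and $|\av(a(t_j)^p)-\ee a_{t_j}^p|\le\eta$ for all $j$ and $p$;
\item[(G2)] $\sum_j\int_{t_j}^{t_{j+1}}\|a(t)-a(t_j)\|^2dt\le\eta^2$;
\item[(G3)] $\ip\sigma{G\sigma}\ge\tr(G\cq)-14\delta$ and $\ip\sigma{\Theta_\nu\sigma}\ge\tr(\Theta_\nu\cq)-1$.
\end{enumerate}

By Markov's inequality and \eqref{emp}, (G1) fails with probability $O(\delta)$. In the equation \eqref{ito} for $a_t$, the drift coefficient is bounded by $C\delta^{-3}$ on $[0,T]$, and hence so is the martingale part. By orthogonality of martingale increments, the sum in (G2) has mean at most $Ch\delta^{-6}$. So (G2) also fails with probability $O(\delta)$.

Given $m=m(T)$, the variable $\ip\sigma{S\sigma}$ has variance at most $C\|S\|_\op^2/N$ and mean
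\[
\ip m{Sm}+N^{-1}\sum_iS_{ii}(1-m_i^2).
\]
The last term is nonnegative for $S=\Theta_\nu$. For $S=G$, it is at least $-12\delta$ with probability at least $3/4$, because $\ee(1-m_i^2)=\delta$. Together with \eqref{quad}, this shows that (G3) fails with probability at most $1/4+O(\delta)$.

Thus a run is good with probability at least $1/2$. Let $\pi$ be the law of $\sigma$ given that the run is good. By the bound on $Q_t$ and Hoeffding's lemma, $\ip x\sigma$ is subgaussian with variance proxy $(\delta^{-11}+1)/N$ before the conditioning. This proves (b).

\emph{Step 3: Proof of \textup{(a)}.} In a good run, $\|w^j-a(t_j)\|\le C\eta$ and $w^j\le2(a(t_j)+\eta)$ coordinatewise. Hence $\alpha(w^j)\le C/(1-t_j)$, and every $(w^j,\mu_j)$ belongs to $\mathcal W$. Let $Q^j:=Q(w^j,\mu_j)$. For $t\in[t_j,t_{j+1})$ we have $\|Q_t-Q^j\|_2\le C\delta^{-9}\|a(t)-w^j\|$. So by (G2),
\begin{equation}\label{disc}
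\Bigl\|\cq-h\sum_jQ^j\Bigr\|_2\le\delta^{15}.
\end{equation}
We have $h\sum_j\alpha(w^j)^2\mu_j\le C\delta$, and $h\sum_j\chi(t_j)\ge\int_0^T\chi\ge e_*-\delta$. Proposition \ref{corr}(b) therefore gives $\tr(G\cq)\ge2e_*-C\delta$.

If $t_j\le c\nu^{1/4}$, then $1-\av(w^j)\le\sqrt\nu$ by Lemma \ref{scalar}, and Proposition \ref{corr}(d) applies. The other $Q^j$ make nonnegative contributions, so $\tr(\Theta_\nu\cq)\ge c\nu^{-3/4}$. Since $H_N(\sigma)=\frac N2\ip\sigma{G\sigma}$, part (a) follows from (G3).

\emph{Step 4: Proof of \textup{(c)}.} Take two independent runs, and mark the second with primes. Condition on the second run and apply \eqref{emp} with $y=a'(t_k)^p$. Outside an event of probability $e^{-N\delta^{131}}$, if both runs are good, then for all $j$ and $k$,
\[
\ip{w^j}{w'^k}\le\chi(t_j)\chi(t_k)+C\eta,\qquad\ip{(w^j)^2}{(w'^k)^2}\le C.
\]
For each $j$, either $t_j^2\ge\delta^{2/5}$ or $\sqrt{\mu_j}=\delta^{2/5}$. So Lemma \ref{scalar} and Proposition~\ref{corr}(c) give
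\[
\tr(Q^jQ'^k)\le C(t_j^2+t_k^2+\delta^{2/5})^{-3}.
\]
Summing and using \eqref{disc}, we get
\begin{equation}\label{cross}
\tr(\cq\cq')\le1+C\int_0^\infty\!\!\int_0^\infty\frac{dt\,ds}{(t^2+s^2+\delta^{2/5})^3}\le C\delta^{-4/5}.
\end{equation}

Next condition on the first run, and apply \eqref{quad} to the second with $S=\cq$. Outside an event of probability $2e^{-N\delta^{33}/8}$,
\[
W:=\ip{m'(T)}{\cq\,m'(T)}\le\tr(\cq\cq')+1.
\]
Now condition on the second run again. The process $\ip{m'(T)}{m(t)}$ is a martingale whose quadratic variation at time $T$ is $W/N$. By \eqref{mart},
\[
\pp\bigl(|\ip{m(T)}{m'(T)}|>u/3,\ W\le C\delta^{-4/5}\bigr)\le2e^{-cN\delta^{4/5}u^2}.
\]
Finally,
\[
R_{\sigma,\sigma'}=\ip{m(T)}{m'(T)}+\ip{\sigma-m(T)}{\sigma'}+\ip{m(T)}{\sigma'-m'(T)}.
\]
By Hoeffding's inequality, each of the last two terms exceeds $u/3$ in absolute value with probability at most $2e^{-Nu^2/18}$. Combine these bounds with \eqref{cross}. Since both runs are good with probability at least $1/4$, we obtain (c).
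\end{proof}

\subsection{Proof of Theorem \ref{edge}}
For $s\ge0$, call $\sigma$ \emph{$s$-stable} if
\[
H_N(\sigma')\le H_N(\sigma)+sN(1-R_{\sigma,\sigma'}^2)\quad\text{for all }\sigma'.
\]
Let $\mathcal C_s(\sigma)$ be the set of matrices $G$ for which this holds. It is convex. Conjugating $G$ by a diagonal sign matrix preserves its law, so $\pp(\mathcal C_s(\sigma))$ does not depend on $\sigma$. The first part of the next lemma is a discrete form of Ekeland's variational principle.

\begin{lmm}\label{stable}
Let $s>0$. If $H_N(\sigma)\ge M_N-\theta N$, there is an $s$-stable $\tilde\sigma$ with $\|\sigma-\tilde\sigma\|^2\le2\theta/s$. Moreover, $\pp(\mathcal C_s(\sigma))\le2^{1-N}e^{2sN}$.
\end{lmm}

\begin{proof}
If $\sigma$ is not $s$-stable, move to a $\sigma'$ that violates the inequality, with its sign chosen so that $R_{\sigma,\sigma'}\ge0$. This increases $H_N$ by more than $sN\|\sigma-\sig'\|^2/2$. Repeat until a stable point is reached. The total increase is at most $\theta N$, and $\|\cdot\|^2$ is a multiple of the Hamming distance on the cube. This proves the first claim.

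Next, $G\in\mathcal C_s(\sigma)$ if and only if $G+2s\sigma\sigma^T/N\in\mathcal C_0(\sigma)$. Shifting the Gaussian density gives
\[
\pp(\mathcal C_s(\sigma))=\ee\bigl(e^{2sH_N(\sigma)-s^2N};\,\mathcal C_0(\sigma)\bigr).
\]
There are almost surely two ground states, so summing over $\sigma$ gives $2\,\ee e^{2sM_N-s^2N}$. Since $H_N(\sigma)$ has variance $N/2$, Gaussian concentration bounds this by $2e^{2s\ee M_N}\le2e^{2sN}$.
\end{proof}

Let $\nu:=C_1\delta^{4/9}$ and $s:=\nu^2/64$. For an arbitrary symmetric $G$, define
\[
S_\nu(G,\sigma):=\sup_{v\in\rr^N}\bigl(2\ip\sigma v-\ip v{(2+\nu-G)v}\bigr).
\]
With high probability $G\preceq2+\nu/2$. Then $S_\nu(G,\sigma)=\ip\sigma{\Theta_\nu\sigma}$, and both $S_\nu^{1/2}$ and $S_{2\nu}^{1/2}$ are norms in $\sigma$, bounded by $(2/\nu)^{1/2}\|\cdot\|$. For $\theta\le C\delta$, passing from $\sigma$ to $\tilde\sigma$ in Lemma \ref{stable} therefore changes these norms by at most
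\begin{equation}\label{move}
C(\delta/\nu^3)^{1/2}=CC_1^{-9/8}\nu^{-3/8}.
\end{equation}

By Theorem \ref{measure}(a) and \eqref{mbd}, with high probability some $\sigma$ has $H_N(\sigma)\ge M_N-C\delta N$ and $S_{2\nu}^{1/2}\ge3c_1\nu^{-3/8}$. The constant $c_1$ does not depend on $C_1$. Choose $C_1$ so that \eqref{move} is at most $c_1\nu^{-3/8}$. For a fixed $\sigma$, let
\begin{align*}
\mathcal E_1&:=\{G\in\mathcal C_s(\sigma):S_{2\nu}(G,\sigma)^{1/2}\ge2c_1\nu^{-3/8}\},\\
\mathcal E_2&:=\{G\in\mathcal C_s(\sigma):S_{\nu}(G,\sigma)^{1/2}<2c_1\nu^{-3/8}\}.
\end{align*}
We have just seen that with high probability $\mathcal E_1$ occurs for some $\sigma$. By symmetry, $\pp(\mathcal E_1)\ge2^{-N-1}$.

If $\|G_1-G_2\|_F\le\nu$, then $S_\nu(G_2,\sigma)\ge S_{2\nu}(G_1,\sigma)$. Hence $\mathcal E_1$ and $\mathcal E_2$ are at distance at least $\nu$. For $G_1\in\mathcal E_1$ and $G_2\in\mathcal E_2$, the midpoint lies in $\mathcal C_s(\sigma)$, and the density $\varphi$ of $G$ satisfies
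\[
\varphi\bigl((G_1+G_2)/2\bigr)^2\ge e^{N\nu^2/8}\varphi(G_1)\varphi(G_2).
\]
As in Maurey's proof of Gaussian concentration \cite{maurey}, the Pr\'ekopa-Leindler inequality now gives $\pp(\mathcal C_s(\sigma))^2\ge e^{N\nu^2/8}\,\pp(\mathcal E_1)\pp(\mathcal E_2)$. By Lemma \ref{stable},
\[
2^N\pp(\mathcal E_2)\le8e^{4sN-N\nu^2/8}=8e^{-N\nu^2/16}.
\]
So with high probability every $s$-stable configuration has $S_\nu^{1/2}\ge2c_1\nu^{-3/8}$. Since $M_N\le N$ by \eqref{mbd}, a second use of \eqref{move} proves \eqref{edgebd}.

We now turn \eqref{edgebd} into a bound on $K_N$. Suppose $\sigma^1,\ldots,\sigma^r$ satisfy \eqref{edgebd} and have squared overlaps at most $\epsilon$. Put $x_k:=\sigma^k/\sqrt N$. Given $G$, let $\zeta,\zeta'$ be independent centered Gaussian vectors with covariance $\Theta_\nu$. For an integer $p\ge1$, the Cauchy-Schwarz inequality for the tensors $\sum_kx_k^{\otimes2p}$ and $\ee\zeta^{\otimes2p}$ gives
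\[
\Bigl(\sum_k\ee(x_k^T\zeta)^{2p}\Bigr)^2\le\ee(\zeta^T\zeta')^{2p}\sum_{k,l}R_{\sigma^k,\sigma^l}^{2p}.
\]
Here $\ee(x_k^T\zeta)^{2p}\ge(2p-1)!!\,(c\nu^{-3/4})^p$. By the usual moment bound for the norm of a Gaussian vector,
\begin{align*}
\ee(\zeta^T\zeta')^{2p}&=(2p-1)!!\,\ee(\zeta^T\Theta_\nu\zeta)^p\\
&\le(2p-1)!!\,C^p\bigl(N\tr\Theta_\nu^2+p\|\Theta_\nu\|_\op^2\bigr)^p.
\end{align*}
By Lemma \ref{resolvent}, with high probability $\tr\Theta_\nu^2\le C\nu^{-1/2}$ and $\|\Theta_\nu\|_\op\le2/\nu$. Since $(2p-1)!!\ge(p/e)^p$, we conclude that
\begin{equation}\label{welchbd}
\frac1r+\epsilon^p\ge\Bigl(\frac pD\Bigr)^p\quad\text{for }1\le p\le N\nu^{3/2},\quad\text{where }D:=CN\nu.
\end{equation}
Taking $p=1$ shows that $r\le2D$ if $\epsilon\le1/2D$. This finishes the proof of Theorem~\ref{edge}.

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{tradeoff}}
For the upper bound, take $p:=\lceil2D\epsilon\rceil$ in \eqref{welchbd}. This is allowed when $\epsilon\le\delta^{1/4}$, since $\nu^{1/2}$ is of order $\delta^{2/9}$. We get $1/r\ge(2\epsilon)^p-\epsilon^p\ge\epsilon^p$, as required.

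For the lower bound, let $\pi$ be given by Theorem \ref{measure}. If $\epsilon\le\delta^C$, two independent samples from $\pi$ have squared overlap greater than $\epsilon$ with probability at most $q:=Ce^{-cN\epsilon\delta^{4/5}}$. We may assume that $q\le1/2$. Take $r:=\lfloor1/q\rfloor$ independent samples, and delete one member of each pair whose squared overlap exceeds $\epsilon$. This also removes repetitions. The expected number of survivors is at least $r-r^2q/2\ge r/2$. By Theorem \ref{measure}(a) and \eqref{mbd}, they all satisfy $H_N(\sigma)\ge(1-C\delta)M_N$. Replacing $\delta$ by $\delta/C$ proves Theorem~\ref{main}.

For Corollary \ref{tradeoff}(a), fix a small $\delta$ and apply the lower bound with $\epsilon=\delta^C\epsilon_N$. This gives $\pp(K_N(\delta,\epsilon_N)\ge r_N)\to1$, and we may let $\delta\to0$ slowly. If $a+b<1$, apply the lower bound with $\delta=N^{-\kappa}$, where $0<\kappa<\min\{c,b/C,1-a-b\}$. If $a+b>1$, the upper bound with a fixed small $\delta$ gives $\log K_N\le Cb(1+N^{1-b})\log N=o(N^a)$.

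\subsection{Proof of Theorem \ref{exact}}
We will take a sample from $\pi$ and overwrite a few coordinates so as to cancel all inner products. The following lemma supplies the new coordinates.

\begin{lmm}\label{gadget}
Let $r$ be a positive multiple of $4$, and let $L\ge4$ satisfy $L\ge r\log L$. There is a multiple $n$ of $4$, with $n\le CrL$, having the following property. For any multiples $(E_{kl})_{1\le k<l\le r}$ of $4$ with $|E_{kl}|\le L$, there are $x_1,\ldots,x_r\in\{-1,1\}^n$ such that $x_k^Tx_l=E_{kl}$ for all $k<l$.
\end{lmm}

\begin{proof}
Partition the pairs $\{k,l\}$ into $r-1$ perfect matchings. For each $h=2,4,\ldots,2^J$, cut every matching into $\lceil r/h\rceil$ pieces with at most $h/2$ pairs each. To each piece we assign a block of $h$ coordinates, filled in as follows.

Let $u_1,\ldots,u_h$ be the rows of a Hadamard matrix of order $h$. If $k<l$ is the $i$th pair in the piece, put $x_k=u_i$ and $x_l=s_{klh}u_i$ on the block, where the sign $s_{klh}$ will be chosen later. Every index that does not occur in the piece gets an independent, uniformly chosen element of $\{\pm u_i:i>h/2\}$. Then
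\[
x_k^Tx_l=\sum_hs_{klh}h+Y_{kl},
\]
where $Y_{kl}$ comes from the pieces containing neither $k$ nor $l$, and does not depend on the signs $s$.

Such pieces exist only for $h<r$. Their contributions are independent and symmetric, with absolute value at most $h$ and variance $2h$. The total variance is at most $Cr^2\log r$. By Bernstein's inequality, we can fix the random choices so that $|Y_{kl}|\le Cr\log r\le CL$ for all pairs.

The blocks with $h=2$ contribute $\binom{r-2}2$ terms $\pm2$ to $Y_{kl}$, and this number is odd. The other blocks contribute multiples of $4$. So $Y_{kl}\equiv2\pmod4$. On the other hand, $\sum_hs_{klh}h$ takes every value congruent to $2$ modulo $4$ in $(-2^{J+1},2^{J+1})$. Thus, for a suitable $J$ with $2^J\le CL$, we can choose the signs to make $x_k^Tx_l=E_{kl}$. The total length satisfies $n\le2^{J+1}r+Jr^2\le CrL$ and $n\equiv r(r-1)\equiv0\pmod4$.
\end{proof}

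Let $r$ be the smallest multiple of $4$ with $r\ge N^{1/2-\kappa}$, and let $L:=N^{(1+\kappa)/2}$. For large $N$, Lemma \ref{gadget} applies and gives $n\le CN^{1-\kappa/2}$. Apply Theorem~\ref{measure} with $\delta=N^{-c\kappa}$, where $c\le1/22$ is small, and draw $r$ independent samples from $\pi$.

Restrict the samples to their first $N-n$ coordinates. By Theorem \ref{measure}(b), the probability that two of the restrictions have an inner product exceeding $L/2$ in absolute value is at most $4r^2e^{-cN^{\kappa/2}}$. Fix a sample for which this does not happen. Change at most one sign in each restriction, so that each has an even number of negative entries. Their inner products are then multiples of $4$, of absolute value at most $L$. By Lemma \ref{gadget}, we can fill in the last $n$ coordinates so that all inner products vanish.

We have changed at most $n+1$ coordinates of each sample. Since $\|G\|_\op\le3$, this changes $H_N$ by at most $6\sqrt{N(n+1)}\le CN^{1-\kappa/4}$. By Theorem \ref{measure}(a) and \eqref{mbd}, the new configurations satisfy $H_N\ge(1-CN^{-c\kappa})M_N$. Decreasing $c$ gives Theorem \ref{exact}.

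\end{document}
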